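# Order 2 algebraically slice knots without signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livingston proved that the concordance group of algebraically slice knots contains a copy of $\mathbb Z_2^\infty$, in both the smooth and the topological locally flat category. We give a short proof that uses no signature invariants and no linking forms. The examples are built from the figure-eight knot, and they are separated by the parity of the dimension of a twisted homology group.

## 1 Introduction

The knot concordance group $\mathcal C$ of Fox and Milnor [4] maps onto Levine's algebraic concordance group [12]. The kernel $\mathcal A$ consists of the classes of algebraically slice knots. Casson and Gordon [1] showed that $\mathcal A$ is nontrivial, and Jiang [9] that it has infinite rank. Livingston [14] then proved that $\mathcal A$ contains a subgroup isomorphic to $\mathbb Z_2^\infty$.

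Livingston ties a knot and its mirror image into the two bands of a Seifert surface for the figure-eight knot. To distinguish the results he uses the Casson–Gordon signature obstruction, Litherland's satellite formula [13], Gilmer's additivity theorem [6], and the isotropic vectors of a linking form. Later proofs come as parts of stronger theorems. Cochran, Harvey and Leidy [2] use von Neumann signatures, and Miller [15] uses Casson–Gordon signatures and a bound on the four-genus. In the smooth category, Hedden, Kim and Livingston [7] use Heegaard Floer homology.

Here we prove Livingston's theorem using Poincaré duality, the Mayer–Vietoris sequence, and two classical homological facts about slice disks. The simplification comes from changing the examples. The two strands along a band run in opposite directions, so a knot tied there changes the twisted Alexander polynomials of the double cover only by constants. We instead tie knots into pairs of strands running in the *same* direction. The knot and its mirror image still cancel in algebraic concordance. In the double cover, however, their Alexander polynomials appear with the variable multiplied by four different fifth roots of unity. This leaves a simple root on the unit circle, which a Fox–Milnor argument rules out for a slice knot.

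Several ingredients are borrowed. The symmetric use of a knot and its mirror image is Livingston's. The parity obstruction, Lemma 2.4, is a weak form of the theorem of Kirk and Livingston on twisted Alexander polynomials [10], which they used to show that $8_{17}$ is not concordant to its reverse [11]. We prove it directly, following ideas of [1] and [16]. The rotation of a companion's roots by a character is visible in Litherland's formula. It was exploited for cables by Hedden, Kirk and Livingston [8] and by Conway, Kim and Politarczyk [3]. As in [8] and [15], we need to know only that a certain character is nontrivial. Our contribution is the family of examples, for which parity alone is enough.

The slice disks we construct are smooth, and those we exclude need only be locally flat. Both categories are therefore treated at once.

## 2 The building blocks

Let $R$ be the figure-eight knot, drawn as the closure of the braid $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$ in a standard solid torus $D^2\times\mathbb R/4\mathbb Z\subset S^3$. Put the $k$th letter between levels $k-1$ and $k$. A half turn of $D^2$ exchanges $\sigma_1$ and $\sigma_2$, and reversing the levels inverts a braid. So we may take $R$ to be invariant under
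$$\tau(z,h)=(-z,\,2-h).$$
This map extends to an involution of $S^3$ that reverses the orientations of both $S^3$ and $R$.

Let $\eta_1$ be a circle in level 0 around the first two strands, oriented to have linking number 2 with $R$. Then $\eta_2=\tau(\eta_1)$ is a circle in level 2 around the last two strands, also with linking number 2.

Throughout, $p$ and $q$ denote primes that are at least 7. Let $T_p$ be the $(2,p)$-torus knot and $E_p$ its exterior. Replace a tubular neighborhood of $\eta_1$ by $E_p$, interchanging meridian and longitude, and make the $\tau$-symmetric replacement at $\eta_2$. Since the $\eta_i$ bound disjoint disks, the resulting manifold is again $S^3$, and $R$ becomes a knot $K_p$. In a diagram, the first two strands are tied into $T_p$ at level 0, and the last two are tied into its mirror image at level 2.

**Lemma 2.1.** *The knots $R\#R$ and $K_p\#K_p$ are smoothly slice, and $K_p$ is algebraically concordant to $R$.*

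*Proof.* The involution $\tau$ survives the construction, exchanging the two copies of $E_p$. Thus $R$ and $K_p$ are both negative amphicheiral, which gives the first claim.

For the second we use Seifert's construction [17]. By tubing along the $\eta_i$, choose a Seifert surface for $R$ that meets the neighborhood of each $\eta_i$ in just two meridian disks. Let $S$ be its Seifert matrix. Replace the first pair of disks by two parallel Seifert surfaces for $T_p$, and the second pair by the images of these under $\tau$. This gives a Seifert surface for $K_p$.

Linking numbers among the old curves are unchanged. A curve on a new piece is null-homologous in its copy of $E_p$, so it has linking number zero with every curve outside that copy. The new Seifert matrix is therefore a block sum $S\oplus A\oplus A'$. Since $\tau$ reverses the orientation of $S^3$ and preserves the positive normal direction of the new pieces, $A'=-A$. The form $A\oplus -A$ vanishes on the diagonal, so it is algebraically slice. ∎

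For a knot $K$, write $\Sigma(K)$ for the double branched cover and $X(K)\subset\Sigma(K)$ for the double cover of the exterior. Each $\eta_i$ has even linking number with $R$, so it has two lifts. Hence $X(K_p)$ is obtained from $X(R)$ by replacing four solid tori with copies of $E_p$. This does not change first homology, because $E_p$ is homologically a solid torus whose core is the meridian of $T_p$. In particular, we may identify $H_1(\Sigma(K_p))$ with $H_1(\Sigma(R))$.

**Lemma 2.2.** *The group $H_1(\Sigma(K_p))$ is $\mathbb Z_5$, and the meridians of the four copies of $E_p$ represent its four nonzero elements.*

*Proof.* The group $H_1(\Sigma(R))$ has order $\det R=5$. We find the classes of the lifts of the $\eta_i$ by a Fox coloring calculation.

In the group of $R$, set the squares of the meridians equal to 1. The words of even length in the meridians then form $\pi_1(\Sigma(R))$. For meridians $x,y,z$, the classes in $H_1(\Sigma(R))$ satisfy $[xy]+[yz]=[xz]$. The two lifts of the loop $xy$ represent $[xy]$ and $[yx]=-[xy]$.

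At each integer level, let $x,y,z$ be the meridians of the three strands and record the pair $([xy],[yz])$. The letter $\sigma_1$ changes $(x,y,z)$ to $(xyx,x,z)$, and $\sigma_2^{-1}$ changes it to $(x,z,zyz)$. So the pairs at levels $0,\dots,4$ are
$$(a,b),\quad (a,a+b),\quad (2a+b,a+b),\quad (2a+b,3a+2b),\quad (5a+3b,3a+2b).$$
The meridians at level 0 generate the knot group, so $a$ and $b$ generate $H_1(\Sigma(R))$. The last pair equals the first, so $b=-3a$ and $a$ is a generator. The lifts of $\eta_1$ represent $\pm a$, and those of $\eta_2$ represent $\pm(a+b)=\mp2a$. ∎

We now define the invariant. Put
$$\omega_p=e^{2\pi i/5}e^{\pi i/p},$$
and let $\mathcal O\subset\mathbb C(t)$ be the ring of rational functions with no pole at $\omega_p$. This is a principal ideal domain whose units are the functions not vanishing at $\omega_p$. A finitely generated $\mathcal O$-module is torsion exactly when it has finite dimension over $\mathbb C$.

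A *character* of $K$ is a homomorphism $\chi\colon H_1(\Sigma(K))\to\mathbb C^*$. For a loop $g$ in $X(K)$, let $\epsilon(g)$ be half the linking number of its projection with $K$. Give $X(K)$ the local coefficients $\mathcal O$ with holonomy
$$\phi(g)=\chi(g)\,t^{\epsilon(g)},$$
and set
$$d_p(K,\chi)=\sum_i\dim_{\mathbb C}H_i(X(K);\mathcal O).$$

**Remark.** If $\zeta^5=1$, then $\zeta t-1$ is a unit of $\mathcal O$. So a circle with holonomy $\zeta t$ is acyclic, as is an annulus, torus or solid torus having it as a factor. By the Mayer–Vietoris sequence, homology is unchanged by cutting along such an annulus or torus, or by removing such a solid torus.

**Lemma 2.3.** *Let $K$ be a connected sum of knots $K_q$ for distinct primes $q$, and let $\chi$ be a character of $K$. If $K_p$ is one of the summands and $\chi$ is nontrivial on $H_1(\Sigma(K_p))$, then $d_p(K,\chi)=1$.*

*Proof.* The group $H_1(\Sigma(K))$ is the direct sum of the groups $H_1(\Sigma(K_q))$. Let $\chi_q$ be the restrictions of $\chi$. The space $X(K)$ is the union of the $X(K_q)$ along annuli with holonomy $t$. By the Remark, $d_p(K,\chi)$ is the sum of the numbers $d_p(K_q,\chi_q)$.

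Fix $q$, and regard $\chi_q$ also as a character of $R$. The meridians of the four copies of $E_q$ have holonomies $\zeta_1t,\dots,\zeta_4t$, where $\zeta_j^5=1$. The exponent of $t$ is 1 because the $\eta_i$ have linking number 2 with $R$. Applying the Remark to $X(K_q)$ and to $X(R)$ gives
$$H_*(X(K_q);\mathcal O)\cong H_*(X(R);\mathcal O)\oplus\bigoplus_{j=1}^4H_*(E_q;\mathcal O),$$
where the $j$th copy of $E_q$ has holonomy $\zeta_jt$.

The first summand vanishes. To see this, let $k=\mathbb Q(e^{2\pi i/5})$. The twisted homology of $X(R)$ over $k[t^{\pm1}]$ is the homology of the infinite cyclic cover with coefficients in a rank one local system over $k$. Since $R$ is fibered of genus one, this cover is homotopy equivalent to a wedge of two circles. Each homology group therefore has dimension at most 2 over $k$, and is annihilated by a nonzero polynomial in $k[t]$ of degree at most 2. But $\omega_p$ has order $10p$, so its degree over $k$ is $p-1>2$. The polynomial is thus a unit in $\mathcal O$. As $\mathcal O$ is flat over $k[t^{\pm1}]$, we get $H_*(X(R);\mathcal O)=0$.

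The Alexander polynomial of $T_q$ is $\Delta_q(s)=(s^q+1)/(s+1)$. Its roots are simple, and are the roots of unity of order $2q$. Substituting $s=\zeta_jt$ in the homology of the infinite cyclic cover of $E_q$, we find that the $j$th copy contributes only
$$H_1(E_q;\mathcal O)=\mathcal O/(\Delta_q(\zeta_jt)).$$
This has dimension 1 if $\zeta_j\omega_p$ has order $2q$, and is zero otherwise. Now $\zeta_j\omega_p$ has order $2p$ if $\zeta_j=e^{-2\pi i/5}$, and order $10p$ if not. So the summands with $q\ne p$ contribute nothing. For $q=p$, Lemma 2.2 shows that $\zeta_1,\dots,\zeta_4$ are the four primitive fifth roots of unity, and exactly one of them contributes. ∎

**Lemma 2.4.** *Suppose that $K$ bounds a locally flat disk in $B^4$ and that $H_1(\Sigma(K))$ is a nontrivial 5-group. Then $K$ has a nontrivial character $\chi$ such that $d_p(K,\chi)$ is even for every $p$.*

*Proof.* The disk has a product neighborhood [5, Section 9.3]. Its exterior $Z$ is a compact manifold with the homology of a circle, and is homotopy equivalent to a finite complex [18]. Let $W$ be the double cover of $Z$, let $Z_\infty$ be the infinite cyclic cover, and let $V\supset W$ be the double branched cover of $B^4$. We use two classical facts, whose proofs are purely homological.

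(a) $V$ is a rational homology ball, and the image of $H_1(\Sigma(K))$ in $H_1(V)$ has order $|H_1(\Sigma(K))|^{1/2}$ [1, Lemmas 2 and 3]. This is the usual reason that the determinant of a slice knot is a square.

(b) Because $Z$ is a homology circle, $H_*(Z_\infty;\mathbb F_5)$ is finite dimensional [16, Assertion 5].

By (a), the image of $H_1(\Sigma(K))$ is a nontrivial 5-subgroup of the finite group $H_1(V)$. Choose a homomorphism $H_1(V)\to\langle\xi\rangle$ that is nontrivial on this subgroup, where $\xi$ is a root of unity of order a power of 5. Let $\chi$ be the induced character of $K$. Both $\chi$ and $\epsilon$ extend over $W$, and hence so does $\phi$.

We claim that $H_*(W;\mathcal O)$ is torsion. The twisted chain complex $C$ of $W$ may be taken to be finite and free over $\mathbb Z[\xi][t^{\pm1}]$. The ring homomorphism $\mathbb Z[\xi]\to\mathbb F_5$ with $\xi\mapsto1$ turns $C$ into the mod 5 chain complex of $Z_\infty$. By (b), that complex becomes acyclic over $\mathbb F_5(t)$. A minor that is nonzero after reduction was nonzero before, so the boundary maps of $C$ have at least the same ranks over $\mathbb C(t)$. Hence $C$ is acyclic over $\mathbb C(t)$, as claimed.

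Consider the involution that conjugates coefficients and sends $t$ to $t^{-1}$. It inverts each $\phi(g)$, and it preserves $\mathcal O$ because $|\omega_p|=1$. Poincaré duality and universal coefficients therefore give
$$\overline{H_i(W,\partial W;\mathcal O)}\cong\operatorname{Ext}^1_{\mathcal O}\big(H_{3-i}(W;\mathcal O),\mathcal O\big).$$
So $H_*(W,\partial W;\mathcal O)$ and $H_*(W;\mathcal O)$ have the same finite total dimension over $\mathbb C$. The dimensions in the exact sequence of the pair have even sum, so $H_*(\partial W;\mathcal O)$ has even total dimension.

Finally, $\partial W$ is the union of $X(K)$ and a solid torus whose core has holonomy $t$. By the Remark, this total dimension is $d_p(K,\chi)$. ∎

## 3 An infinite subgroup of exponent 2

**Definition.** For each prime $p>7$, let $J_p=K_7\#K_p$.

**Lemma 3.1.** *Each $J_p$ is algebraically slice, and $J_p\#J_p$ is smoothly slice.*

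*Proof.* By Lemma 2.1, $J_p$ is algebraically concordant to the slice knot $R\#R$, and both summands of $J_p$ have order at most 2. ∎

**Theorem 3.2.** *No nonempty connected sum of knots $J_p$, for distinct primes $p$, bounds a locally flat disk in $B^4$.*

*Proof.* After canceling copies of $K_7$ in pairs, such a sum is concordant to a nonempty sum $K$ of distinct knots $K_q$. By Lemma 2.2, $H_1(\Sigma(K))$ is a nontrivial 5-group. If $K$ were slice, Lemma 2.4 would give a nontrivial character $\chi$ with every $d_p(K,\chi)$ even. But $\chi$ is nontrivial on some summand $H_1(\Sigma(K_p))$, and then $d_p(K,\chi)=1$ by Lemma 2.3. ∎

**Corollary 3.3** (Livingston [14]). *In both the smooth and the topological locally flat category, $\mathcal A$ contains a subgroup isomorphic to $\mathbb Z_2^\infty$. The knots $J_p$ form a basis of one such subgroup.* ∎
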